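\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\n}{{\mathscr N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\PP}{{\mathbf P}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Almost sure dimensions of Sturmian Hamiltonians]{A short proof of the almost sure dimension formulas for Sturmian Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

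\begin{abstract}
Cao and Qu determined the dimensions of the spectrum and of the density of states of the Sturmian Hamiltonian, for almost every frequency and all couplings $\lambda\ge24$. We give a short proof of their two theorems, starting from Raymond's covering of the spectrum. All the estimates on band lengths are proved here, from one three-term equation for the Floquet angles of nested bands. The invariant measure behind the density of states is written in closed form. The proof works for every $\lambda>4$. It also shows that the dimension $d(\lambda)$ of the density of states satisfies $d(\lambda)\log\lambda\to\pi^2/(12\log2)$ as $\lambda\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\II:=[0,1]\setminus\Q$. For a frequency $\alpha\in\II$, a coupling $\lambda>0$ and a phase $\omega\in[0,1)$, the {\it Sturmian Hamiltonian} acts on $\ell^2(\Z)$ by
\[
(H_{\alpha,\lambda,\omega}\psi)_n:=\psi_{n+1}+\psi_{n-1}+\lambda\chi_{[1-\alpha,1)}(n\alpha+\omega \bmod 1)\psi_n .
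\]
Its spectrum $\Sigma_{\alpha,\lambda}$ does not depend on $\omega$ \cite{BIST}. It carries the {\it density of states measure} (DOS) $\NN_{\alpha,\lambda}$, the average over $\omega$ of the spectral measure of $\delta_0$.

We write $\dim_H$, $\dim_B$, $\dim_P$ for Hausdorff, box and packing dimension. A measure $\nu$ on $\R$ is {\it exact-dimensional} with dimension $d$ if
\[
\lim_{r\to0}\frac{\log\nu([E-r,E+r])}{\log r}=d\quad\text{for $\nu$-a.e. }E .
\]
Then $\dim_H\nu=\dim_P\nu=d$, and the support of $\nu$ has Hausdorff dimension at least $d$ (see \cite[Chapter 10]{Fal}).

\subsection{Background and previous results}\

For the golden mean frequency, both dimension problems are solved through the hyperbolicity of the trace map; see \cite{DEGT,DGY}. For general $\alpha$ and $\lambda>4$, Raymond \cite{R} constructed nested coverings $\B_n^\alpha(\lambda)$ of the spectrum by bands. The lengths of these bands were estimated at large coupling by Liu and Wen \cite{LW}, Fan, Liu and Wen \cite{FLW}, and Liu, Qu and Wen \cite{LQW}. The last paper proves bounded distortion and bounded covariation for all frequencies, and deduces the following.

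\smallskip
\noindent{\bf Theorem A} (\cite{LQW}). {\it Let $\lambda\ge24$, and define $s_n$ by $\sum_{B\in\B_n^\alpha(\lambda)}|B|^{s_n}=1$. Then $\dim_H\Sigma_{\alpha,\lambda}=\liminf s_n$ and $\overline\dim_B\Sigma_{\alpha,\lambda}=\limsup s_n$.}
\smallskip

Damanik and Gorodetski \cite{DG} used it to show that, for fixed $\lambda\ge24$, each of these dimensions is almost surely constant in $\alpha$. For particular frequencies the two can differ \cite{LQW}, and the DOS can fail to be exact-dimensional \cite{Q}. Cao and Qu \cite{CQ} showed that neither happens for typical frequencies: they proved Theorems \ref{thm-spec} and \ref{thm-dos} below for $\lambda\ge24$, without the evaluation of $\varrho$.

Their proof builds on Theorem A and on the distortion, continuity and large coupling estimates of \cite{LQW}. For the DOS it further uses the thermodynamic formalism of countable Markov shifts, a separate proof of exact lower and upper dimensionality, a lower bound for spectral gaps, and a bi-Lipschitz comparison of different spectra. The proof given here needs none of these results.

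\subsection{Main results}\

\begin{theorem}\label{thm-spec}
There are a set $\hat\II\subset\II$ of full Lebesgue measure and a function $D:(4,\infty)\to(0,1)$ with the following properties.

(1) $\dim_H\Sigma_{\alpha,\lambda}=\dim_B\Sigma_{\alpha,\lambda}=D(\lambda)$ for all $\alpha\in\hat\II$ and $\lambda>4$.

(2) With $G$ the Gauss measure, the relativized pressure
\begin{equation}\label{pressure}
\PP_\lambda(t):=\lim_{n\to\infty}\frac1n\int\log\sum_{B\in\B_n^\alpha(\lambda)}|B|^t\,dG(\alpha)
\end{equation}
exists for $t\ge0$, and $D(\lambda)$ is its only zero.

(3) $D$ is Lipschitz on compact subsets of $(4,\infty)$, and $D(\lambda)\log\lambda\to\log\rho$ as $\lambda\to\infty$, for some $\rho\in(1,\infty)$.
\end{theorem}

Let $\gamma:=\pi^2/(12\log2)$ be L\'evy's constant.

\begin{theorem}\label{thm-dos}
For the same set $\hat\II$, there is a function $d:(4,\infty)\to(0,1)$ with the following properties.

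(1) For all $\alpha\in\hat\II$ and $\lambda>4$, the measure $\NN_{\alpha,\lambda}$ is exact-dimensional, and $\dim_H\NN_{\alpha,\lambda}=\dim_P\NN_{\alpha,\lambda}=d(\lambda)$.

(2) With the Gibbs measure $\n$ and the geometric potential $\Psi_\lambda$ of \cite{CQ} (defined in Section \ref{sec-lyap}),
\[
d(\lambda)=\frac{\gamma}{-(\Psi_\lambda)_*(\n)} .
\]

(3) $d$ is Lipschitz on compact subsets of $(4,\infty)$, and $d(\lambda)\log\lambda\to\log\varrho$ as $\lambda\to\infty$, where $\varrho=e^\gamma$.
\end{theorem}

\subsection{Sketch of the main ideas}\

On each band, write the generating trace as $\pm2\cos\theta$. Along a nested sequence of bands, these angles satisfy an exact equation
\[
p_j\theta_j\mp g(\theta_j,\theta_{j-1})+g(\theta_j,\theta_{j+1})=l_j\pi ,
\]
where $p_j\ge2$ and $l_j$ are integers, and $g$ is a single smooth function with partial derivatives at most $2/\lambda$. For $\lambda>4$ this system is diagonally dominant, and large partial quotients only enlarge the diagonal. Subtracting two such systems and summing over $j$ shows that the logarithm of the band length is almost additive and depends on $\lambda$ in a Lipschitz way. This is our only analytic estimate.

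For the spectrum, Kingman's theorem then gives the pressure. To pass from bands to arbitrary intervals we use a trivial fact: an interval meets at most two longer bands of any given order. Since $\log a_n=o(n)$ almost surely, this is enough, and gaps never have to be estimated.

For the DOS, the mass of a band is an explicit function of $\alpha$. Multiplying it by an explicit density gives a shift-invariant measure, whose invariance is a telescoping sum. We keep the initial type of a path as part of the symbolic space. Then $\NN_{\alpha,\lambda}$ itself lives on the fiber over $\alpha$, and no two spectra have to be compared.

\subsection{Further remarks}\

Several ideas are borrowed. The use of Kingman's theorem, a symbolic space over the Gauss map, and the passage from rational to all couplings come from \cite{CQ}. Our steps are the rungs of the modified ladders of \cite{FLW}, and for $\lambda\ge24$ Proposition \ref{prop-length} is essentially contained in \cite{LQW}. Treating an orbit equation as a diagonally dominant system is familiar from the anti-integrable limit \cite{AA}. The lower bound in Lemma \ref{lem-Z}(1) adapts the search for long bands in \cite{DGLQ}, and Lemma \ref{lem-mass} is a form of Raymond's computation of the integrated density of states \cite{R,BBBRT}. Explicit invariant densities are known for the related Ostrowski skew products \cite{Ito}. Our ergodicity proof is Knopp's classical argument for the Gauss map.

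For $\lambda\le4$ the hierarchy of bands persists \cite{BBL}, but bands may overlap. We do not treat that range.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\sim B$ if $A\lesssim B\lesssim A$. The proof of a claim is enclosed between $\lhd$ and $\rhd$.

Section \ref{sec-pre} sets up the coding and states the length estimate. Theorems \ref{thm-spec} and \ref{thm-dos} are derived from it in Sections \ref{sec-spec} and \ref{sec-dos}. The estimate is proved in Section \ref{sec-length}.

\section{Preliminaries}\label{sec-pre}

From now on $\lambda>4$.

\subsection{Continued fractions}\

See \cite[Chapter 3]{EW} for the facts in this subsection. Write $\alpha=[a_1,a_2,\dots]$ and $T\alpha=\{1/\alpha\}$. The Gauss measure $dG=d\alpha/((1+\alpha)\log2)$ is invariant and ergodic for $T$. The denominators $q_{-1}=0$, $q_0=1$, $q_{n+1}=a_{n+1}q_n+q_{n-1}$ satisfy
\begin{equation}\label{cf}
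q_{n+m}(\alpha)\sim q_n(\alpha)q_m(T^n\alpha),\qquad
\beta_n(\alpha):=\prod_{i=0}^{n-1}T^i\alpha=\frac1{q_n+q_{n-1}T^n\alpha}\sim\frac1{q_n},
\end{equation}
with absolute constants, and $|(T^n)'|=\beta_n^{-2}$. Put
\[
K_n:=\sum_{i=1}^n\log(2a_i+1),\qquad K:=\int K_1\,dG<\infty .
\]
Call $k$ a {\it mixing time} if $a_{k+1}=a_{k+2}=a_{k+3}=2$, and let $k(n)$ be the first mixing time $\ge n$. Almost surely the mixing times have a positive density. So by the theorems of L\'evy and Birkhoff, on a set $\II_1$ of full measure,
\begin{equation}\label{typical}
\frac{\log q_n}n\to\gamma,\qquad \frac{K_n}n\to K,\qquad \frac{k(n)}n\to1 .
\end{equation}
In particular $\log a_n=o(n)$ and $K_{k(n)}-K_n=o(n)$ on $\II_1$.

\subsection{The covering structure of the spectrum}\

Define polynomial matrices in $E$ by
\[
M_{-1}:=\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix},\qquad
M_0:=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad
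M_{n+1}:=M_{n-1}M_n^{a_{n+1}} .
\]
For $n\ge1$, $M_n$ is the transfer matrix of $H_{\alpha,\lambda,0}$ over the sites $1,\dots,q_n$ \cite{BIST}. A {\it band of} a matrix $M$ is a connected component of $\{E\in\R:|\tr M(E)|\le2\}$. The family $\B_n^\alpha(\lambda)$ of {\it bands of order $n$} consists of three types:
\begin{itemize}
\item type 1: the bands of $M_{n-1}M_n$ lying in a band of $M_{n-1}$;
\item type 2: the bands of $M_n$ lying in a band of $M_{n-1}M_n^{-1}$;
\item type 3: the bands of $M_n$ lying in a band of $M_{n-1}$.
\end{itemize}
The bands of order $0$ are $[\lambda-2,\lambda+2]$, of type 1, and $[-2,2]$, of type 3. Put
\[
A_k:=\begin{pmatrix}0&1&0\\k+1&0&k\\k&0&k-1\end{pmatrix}.
\]

\begin{proposition}[\cite{R,LW}; see also \cite{BBBRT}]\label{prop-R}
The bands of order $n$ are pairwise disjoint, and each has exactly one type. Every band of order $n+1$ lies in a band of order $n$, called its parent. A band of order $n$ and type $\tau$ contains exactly $A_{a_{n+1}}(\tau,\tau')$ bands of order $n+1$ and type $\tau'$. Finally, $\Sigma_{\alpha,\lambda}=\bigcap_n\bigcup_{B\in\B_n^\alpha(\lambda)}B$.
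\end{proposition}

\subsection{The symbolic space and the coding}\

A {\it letter} $(\tau',l)_k$ has type $\tau'$, index $l$ and digit $k$. It {\it may follow} the type $\tau$ if $1\le l\le A_k(\tau,\tau')$. A {\it path} of length $n\ge0$ is a word $u=\tau_0e_1\cdots e_n$, where $\tau_0\in\{1,2,3\}$, the letter $e_i$ has type $\tau_i$, and $e_i$ may follow $\tau_{i-1}$. Its {\it edges} are the paths $\tau_{i-1}e_i$, and $u|_k$ is its prefix of length $k$. If $u'$ starts at the type where $u$ ends, $uu'$ denotes their concatenation.

Let $\Gamma_n^\alpha$ be the set of paths with digits $a_1,\dots,a_n$, and let $\Omega_n^\alpha$ consist of those with $\tau_0\ne2$. A path $u\in\Omega_n^\alpha$ codes a band $B_u=B_u(\lambda)$: start from the band of order $0$ and type $\tau_0$, and for each letter $(\tau',l)_k$ pass to the $l$-th child of type $\tau'$ from the left. This is a bijection from $\Omega_n^\alpha$ onto $\B_n^\alpha(\lambda)$.

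The row sums of $A_k$ are at most $2k+1$. All entries of $A_2^3$ are positive, so any two types are joined by a path with digits $2,2,2$.

\subsection{The length estimate}\

A {\it step} is a triple of integers $(\varepsilon,p,l)$ with $\varepsilon=\pm1$ and $1\le l<p$. To an edge $\tau(\tau',l)_k$ we assign
\begin{equation}\label{steps}
\begin{cases}
k-1\text{ copies of the step }(-1,2,1),&\text{if }\tau=1,\\
\text{the step }(-1,\,A_k(2,\tau')+1,\,l),&\text{if }\tau=2,\\
\text{the step }(+1,\,A_k(3,\tau')+1,\,l),&\text{if }\tau=3.
\end{cases}
\end{equation}
Reading the edges of a path $u$ in order gives its steps $(\varepsilon_j,p_j,l_j)$, $1\le j\le N(u)$.

\begin{proposition}\label{prop-length}
For each $\lambda>4$ there is a function $\ell_\lambda$ on finite paths such that $|B_u(\lambda)|=4e^{-\ell_\lambda(u)}$ for $u\in\Omega_n^\alpha$, and for all paths:

(1) $\sum_{j}\log\big(\lambda(p_j-1)/2\big)\le\ell_\lambda(u)\le\sum_j\log(\lambda p_j^3)$;

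(2) $|\ell_\lambda(uu')-\ell_\lambda(u)-\ell_\lambda(u')|\le C$;

(3) $|\ell_\lambda(u)-\ell_{\lambda'}(u)|\le C+CN(u)|\lambda-\lambda'|$.

\noindent Here $C$ depends only on a compact subinterval of $(4,\infty)$ containing $\lambda$ and $\lambda'$.
\end{proposition}

The proof is in Section \ref{sec-length}. Two consecutive edges cannot both leave type 1, and $A_k(\tau,\tau')+1\le2k+1$. So for $u\in\Gamma_n^\alpha$,
\begin{equation}\label{rough}
N(u)\ge\lfloor n/2\rfloor,\qquad N(u)\log(\lambda/2)\le\ell_\lambda(u)\le N(u)\log(8\lambda)+3K_n .
\end{equation}
In particular $N(u)\le\ell_\lambda(u)/\log2$, and (3) gives, with a new $C$,
\begin{equation}\label{holder}
\ell_{\lambda'}(u)\le C+(1+C|\lambda-\lambda'|)\,\ell_\lambda(u).
\end{equation}

\section{Almost sure dimension of the spectrum}\label{sec-spec}

We first show that the pressure exists, and then that its zero is the dimension.

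\subsection{The relativized pressure}\

For $t\ge0$ put
\[
Z_n(\alpha,\lambda,t):=\sum_{u\in\Omega_n^\alpha}e^{-t\ell_\lambda(u)}=4^{-t}\sum_{B\in\B_n^\alpha(\lambda)}|B|^t,\qquad
Z_n^*(\alpha,\lambda,t):=\sum_{u\in\Gamma_n^\alpha}e^{-t\ell_\lambda(u)} .
\]
We omit the arguments that are fixed.

\begin{lemma}\label{lem-Z}
(1) We have
\[
\sum_{i\le n}\log^+(a_i-1)-t\big(n\log(8\lambda)+3K_n\big)\le\log Z_n\le\log Z_n^*\le K_n+\log3 .
\]

(2) For $t=1$ we have $Z_n\le2(4/\lambda)^{\lfloor n/2\rfloor}$.

(3) Let $k$ be a mixing time, $n\ge k+3$ and $u\in\Gamma_k^\alpha$. Then, with constants depending only on $\lambda$ and $t$,
\[
\sum_{w\in\Gamma_n^\alpha,\ w|_k=u}e^{-t\ell_\lambda(w)}\sim e^{-t\ell_\lambda(u)}Z^*_{n-k-3}(T^{k+3}\alpha).
\]
\end{lemma}

\begin{proof}
(1) The upper bound holds since $\#\Gamma_n^\alpha\le3e^{K_n}$. For the lower bound, consider the paths in $\Omega_n^\alpha$ that leave type 1 only with the digit $1$. They have $N(u)\le n$. Let $x_n$ of them end at type 1 and $y_n$ at the other types. Then $x_0=y_0=1$ and $x_n\ge a_ny_{n-1}$. Also $y_n\ge(a_n-1)y_{n-1}$, and $y_n\ge x_{n-1}$ if $a_n=1$. By induction $\min(x_n,y_n)\ge\prod_{i\le n}\max(1,a_i-1)$. Now use \eqref{rough}.

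(2) Give weight $1$ to an edge leaving type 1, and weight $2/(\lambda A_k(\tau,\tau'))$ to any other edge $\tau(\tau',l)_k$. By Proposition \ref{prop-length}(1), $e^{-\ell_\lambda(u)}$ is at most the product of the weights along $u$. For a given digit, the edges leaving a type $\tau\ne1$ have total weight at most $4/\lambda$. The one edge leaving type 1 ends at type 2. Hence every two levels multiply the total weight by at most $4/\lambda$.

(3) Write $w=ucu'$, where $c$ has digits $2,2,2$. Every $u'\in\Gamma_{n-k-3}^{T^{k+3}\alpha}$ occurs with at least one $c$, and there are only finitely many paths $c$. Apply Proposition \ref{prop-length}(2).
\end{proof}

\begin{proposition}\label{prop-P}
The limit \eqref{pressure} exists, and there is a set $\II_2\subset\II_1$ of full measure such that
\[
\tfrac1n\log Z_n(\alpha,\lambda,t)\to\PP_\lambda(t)\qquad\text{for all }\alpha\in\II_2,\ \lambda>4,\ t\ge0 .
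\]
The function $\PP_\lambda$ is strictly decreasing and has a zero $D(\lambda)\in(0,1)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-length}(2), $Z^*_{n+m}(\alpha)\le e^{Ct}Z^*_n(\alpha)Z^*_m(T^n\alpha)$. By Lemma \ref{lem-Z}(1) and Kingman's subadditive ergodic theorem \cite[Theorem 10.1]{W}, $\frac1n\log Z_n^*$ converges almost everywhere to a finite constant. For $\alpha\in\II_1$, fix a mixing time $k$ and sum Lemma \ref{lem-Z}(3) over $\Omega_k^\alpha$ and over $\Gamma_k^\alpha$. This gives $Z_n/Z_n^*\sim Z_k/Z_k^*$, so $\frac1n\log Z_n$ has the same limit. Let $\II_2\subset\II_1$ be the set where this convergence holds for all rational $\lambda>4$ and $t\ge0$. This settles $t=0$, where $Z_n$ does not depend on $\lambda$.

Now fix any $\lambda>4$, and let $\overline P_\alpha(t)$ and $\underline P_\alpha(t)$ be the upper and lower limits of $\frac1n\log Z_n$. Given $0<s<t$, choose a rational $t'\in(s,t)$. For a rational $\lambda'$ close enough to $\lambda$, \eqref{holder} gives
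\[
Z_n(\lambda,t)\lesssim Z_n(\lambda',t')\lesssim Z_n(\lambda,s)
\]
at every frequency. Hence $\overline P_\alpha(t)\le\underline P_{\alpha'}(s)$ for all $\alpha,\alpha'\in\II_2$. The function $\overline P_\alpha$ is finite, and convex by H\"older's inequality, so it is continuous on $(0,\infty)$. Letting $t\downarrow s$ shows that the limit exists at $s$ and is the same for all $\alpha\in\II_2$. Since $K_n/n$ converges in $L^1(G)$, Lemma \ref{lem-Z}(1) shows that $\frac1n\log Z_n$ is uniformly integrable. So the limit equals \eqref{pressure}.

Thus $\PP_\lambda$ is continuous on $(0,\infty)$, and it is strictly decreasing by \eqref{rough}. It is positive for small $t>0$ by Lemma \ref{lem-Z}(1), and negative at $t=1$ by Lemma \ref{lem-Z}(2).
\end{proof}

\subsection{Bowen's formula}\

\begin{proposition}\label{prop-Bowen}
If $\alpha\in\II_2$, then $\dim_H\Sigma_{\alpha,\lambda}=\dim_B\Sigma_{\alpha,\lambda}=D(\lambda)$ for all $\lambda>4$.
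\end{proposition}

\begin{proof}
Constants here may depend on $\alpha$, $\lambda$ and $t$. For $0<r<4$, an {\it $r$-band} is a band of length at most $r$ whose parent is longer than $r$. The $r$-bands cover $\Sigma_{\alpha,\lambda}$.

Let $t>D(\lambda)$. At most $(4/r)^tZ_n$ bands of order $n$ are longer than $r$. So the number of $r$-bands is at most $(4/r)^t\sum_n(2a_{n+1}+1)Z_n$. The series converges, because $\PP_\lambda(t)<0$ and $\log a_n=o(n)$. Hence $\overline\dim_B\Sigma_{\alpha,\lambda}\le t$.

Let $0<t<D(\lambda)$, so that $P:=\PP_\lambda(t)>0$. Spread the mass $e^{-t\ell_\lambda(w)}/Z_m$ uniformly on each $B_w$, $w\in\Omega_m^\alpha$. Let $\nu$ be a weak limit point of these probability measures as $m\to\infty$. It is supported on $\Sigma_{\alpha,\lambda}$. If $k$ is a mixing time, Lemma \ref{lem-Z}(3) and the disjointness of the bands give $\nu(B)\lesssim|B|^t/Z_k$ for every band $B$ of order $k$. A band $B$ of any order $n$ contains at most $e^{K_{k(n)}-K_n}=e^{o(n)}$ bands of order $k(n)$. Therefore
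\[
\nu(B)\lesssim e^{o(n)}|B|^t/Z_{k(n)}\lesssim e^{-nP/2}|B|^t .
\]
Let $U$ be a closed interval of length $r\in(0,4)$. A band that meets $U$ and is longer than $r$ contains an endpoint of $U$. So $U$ meets at most $2(2a_n+1)$ $r$-bands of order $n$, and
\[
\nu(U)\lesssim r^t\sum_n(2a_n+1)e^{-nP/2}\lesssim r^t .
\]
The mass distribution principle gives $\dim_H\Sigma_{\alpha,\lambda}\ge t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-spec}}\

Parts (1) and (2) hold on $\II_2$ by Propositions \ref{prop-P} and \ref{prop-Bowen}. The set $\hat\II\subset\II_2$ is chosen in Section \ref{sec-final}.

For (3), fix $\alpha\in\II_2$. Suppose that $\ell_{\lambda'}\le C+b\,\ell_\lambda$ on $\Omega_n^\alpha$ for all large $n$, with $b>0$. Then $\PP_\lambda(bt)\le\PP_{\lambda'}(t)$, and taking $t=D(\lambda')$ gives
\begin{equation}\label{compare}
D(\lambda)\le b\,D(\lambda').
\end{equation}
By \eqref{holder} we may take $b=1+C|\lambda-\lambda'|$. Since $D<1$, this proves the Lipschitz property.

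Next put $c:=\log8+7K$. By \eqref{typical} and \eqref{rough}, for large $n$,
\begin{equation}\label{large}
|\ell_\lambda(u)-N(u)\log\lambda|\le cN(u)\qquad(u\in\Gamma_n^\alpha,\ \lambda>4).
\end{equation}
So \eqref{compare} gives
\[
0<D(\lambda)(\log\lambda-c)\le D(\lambda')(\log\lambda'+c)\qquad\text{for all }\lambda,\lambda'>e^c .
\]
Take the upper limit as $\lambda\to\infty$, and then the lower limit as $\lambda'\to\infty$. This shows that $D(\lambda)\log\lambda$ has a finite limit. Fixing $\lambda$ and letting $\lambda'\to\infty$ shows that the limit is positive. \qed

\begin{remark}
The description of $\rho$ in \cite{CQ} also follows. Let $R_k(x):=\operatorname{diag}(x^{k-1},x,x)A_k$, and let $\varphi(x)$ be the Lyapunov exponent of the products $R_{a_1}(x)\cdots R_{a_n}(x)$. The entries of this product add up to $\sum_{u\in\Gamma_n^\alpha}x^{N(u)}$. So for $\lambda>e^c$, \eqref{large} gives $\varphi(\lambda^{-t}e^{-ct})\le\PP_\lambda(t)\le\varphi(\lambda^{-t}e^{ct})$. As $\varphi$ is nondecreasing, $1/\rho=\sup\{x\in[0,1]:\varphi(x)\le0\}$.
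\end{remark}

\section{Almost sure dimension of the density of states}\label{sec-dos}

We compute the mass of a band, build an ergodic measure from it, and then read off the local dimension.

\subsection{The mass of a band}\

The column vector $v(x):=(x,1,1-x)^{\mathsf T}$ satisfies
\begin{equation}\label{right}
A_kv(x)=(k+x)\,v\Big(\frac1{k+x}\Big).
\end{equation}

\begin{lemma}\label{lem-mass}
If $u\in\Omega_n^\alpha$ ends at type $\tau$, then $\NN_{\alpha,\lambda}(B_u)=\beta_n(\alpha)\,v_\tau(T^n\alpha)$.
\end{lemma}

\begin{proof}
By induction, the numbers of bands of order $m$ and types $1,2,3$ are $q_m$, $q_{m-1}$ and $q_m-q_{m-1}$. So there are $q_m$ bands of types 2 and 3, and each contains exactly one of the $q_m$ zeros of $\tr M_m$. These zeros are the eigenvalues of $H_{\alpha,\lambda,0}$ on $\{1,\dots,q_m\}$ with the boundary condition $\psi_{j+q_m}=\mathrm i\psi_j$. As is standard, their normalized counting measures converge weakly to $\NN_{\alpha,\lambda}$. (Up to $O(1/q_m)$, each moment is a Birkhoff average of a step function over the rotation by $\alpha$.)

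For $m>n$, the number of zeros in $B_u$ is the entry $\tau$ of $A_{a_{n+1}}\cdots A_{a_m}v(0)$. By \eqref{right} this vector is a multiple of $v(x_m)$, where $x_m:=[a_{n+1},\dots,a_m]$. So the proportion of zeros in $B_u$ is
\[
\frac{v_\tau(x_m)}{(q_n,\,q_{n-1},\,q_n-q_{n-1})\,v(x_m)}=\frac{v_\tau(x_m)}{q_n+q_{n-1}x_m}.
\]
All these measures are carried by the disjoint bands of order $n$, so we may let $m\to\infty$ and use \eqref{cf}.
\end{proof}

The entries of $v(T^n\alpha)$ lie between $1/(a_{n+1}+a_{n+2}+1)$ and $1$. Hence, for $\alpha\in\II_1$,
\begin{equation}\label{entropy}
\NN_{\alpha,\lambda}(B)=e^{-n\gamma+o(n)}\qquad\text{uniformly in }B\in\B_n^\alpha(\lambda).
\end{equation}

\subsection{An explicit invariant measure}\

Let $\Gamma$ be the space of all infinite paths $\xi=\tau_0e_1e_2\cdots$, with the shift $\sigma\xi=\tau_1e_2\cdots$ and the cylinders $[u]$. Let $\Gamma^\alpha\subset\Gamma$ consist of the paths whose digits are those of $\alpha$. By \eqref{right}, the formula
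\[
m_\alpha([u]):=\beta_n(\alpha)\,v_{\tau_n}(T^n\alpha),\qquad u\in\Gamma_n^\alpha,
\]
consistently defines a finite measure on $\Gamma^\alpha$. The coding maps $\Gamma^\alpha\cap\{\tau_0\ne2\}$ homeomorphically onto $\Sigma_{\alpha,\lambda}$. By Lemma \ref{lem-mass} it sends the restriction of $m_\alpha$ to $\NN_{\alpha,\lambda}$, for every $\lambda>4$.

Define a row vector $h$ and a measure $\m$ on $\Gamma$ by
\[
h(x):=\frac{(2+x,\ 1,\ 1+x)}{(1+x)^2\,2\log2},\qquad
\m(F):=\int_0^1\!\!\int_F h_{\tau_0}(\alpha)\,dm_\alpha\,d\alpha .
\]
Since $h(x)v(x)=1/((1+x)\log2)$, $\m$ is a probability measure under which $\alpha$ has law $G$.

\begin{proposition}\label{prop-m}
(1) $\m([u])\sim q_n^{-3}$ for $u\in\Gamma_n^\alpha$, with absolute constants.

(2) $\m$ is invariant and ergodic for $\sigma$.

(3) $\int N(\xi|_1)\,d\m=1$.
\end{proposition}

\begin{proof}
(1) We have $h_\tau\sim1$. The substitution $x=T^n\alpha$, for which $|d\alpha|=\beta_n^2\,dx$, gives $\m([u])\sim q_n^{-3}\int_0^1v_{\tau_n}(x)\,dx\sim q_n^{-3}$.

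(2) Write $y=k+x$ and $H_k(x):=(y+k,\ 1,\ y+k-1)/(y^2\,2\log2)$, so that $H_1=h$. Direct computation gives
\[
y^{-3}h(1/y)A_k=\frac{\big(k(2y+1)+y,\ \ 2y+1,\ \ k(2y+1)-y-1\big)}{y^2(y+1)^2\,2\log2}=H_k(x)-H_{k+1}(x).
\]
The sum over $k\ge1$ is therefore $h(x)$. Let $u$ start at type $\tau$. If $e$ is an edge with digit $k$ ending at $\tau$, then $m_{1/y}([eu])=y^{-1}m_x([u])$. Summing over $e$ and substituting $\alpha=1/y$, we get
\[
\m(\sigma^{-1}[u])=\int_0^1\sum_{k\ge1}\big(y^{-3}h(1/y)A_k\big)_\tau\,m_x([u])\,dx=\m([u]).
\]

Any two paths $u,u'$ can be joined by a path $c$ with digits $2,2,2$. By (1) and \eqref{cf}, $\m([ucu'])\gtrsim\m([u])\m([u'])$. So if $u$ has length $n$, then
\[
\m([u]\cap\sigma^{-n-3}F)\gtrsim\m([u])\,\m(F)
\]
for all cylinders $F$, and by regularity for all Borel sets $F$. If $F$ is invariant, we may in the same way replace $[u]$ by $\Gamma\setminus F$. This gives $\m(\Gamma\setminus F)\m(F)=0$.

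(3) The function $N(\xi|_1)-1$ equals $a_1-2$ if $\tau_0=1$, and vanishes otherwise. Moreover
\[
b_k:=\m(\tau_0=1,\ a_1\ge k)=\int_0^{1/k}xh_1(x)\,dx=\frac1{k(k+1)\,2\log2}.
\]
Hence $\int(N(\xi|_1)-1)\,d\m=\sum_{k\ge1}b_k-2b_1=0$.
\end{proof}

\subsection{The Lyapunov exponent and the geometric potential}\label{sec-lyap}\

\begin{proposition}\label{prop-L}
The limit $L(\lambda):=\lim_n\frac1n\int\ell_\lambda(\xi|_n)\,d\m$ exists, is Lipschitz on compact subsets of $(4,\infty)$, and satisfies
\begin{equation}\label{L-bound}
\log(\lambda/2)\le L(\lambda)\le\log(8\lambda)+3K .
\end{equation}
For $\m$-a.e. $\xi$, we have $\ell_\lambda(\xi|_n)/n\to L(\lambda)$ for all $\lambda>4$ simultaneously.
\end{proposition}

\begin{proof}
$N(\xi|_n)$ is a Birkhoff sum. By Proposition \ref{prop-m} it has integral $n$, and $N(\xi|_n)/n\to1$ almost everywhere. So $\ell_\lambda(\xi|_n)+C$ is integrable by \eqref{rough}, and it is subadditive by Proposition \ref{prop-length}(2). For each $\lambda$, Kingman's theorem gives the limit and the almost sure convergence. Integrating \eqref{rough} and Proposition \ref{prop-length}(3) gives \eqref{L-bound} and the Lipschitz property. Finally, if $N(\xi|_n)/n\to1$, Proposition \ref{prop-length}(3) extends the convergence at $\xi$ from rational $\lambda$ to all $\lambda$.
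\end{proof}

We now express $L$ in the terms of \cite{CQ}. Their symbolic space $\Omega$ is the image of $\Gamma$ under the map that deletes $\tau_0$. Their Gibbs measure $\n$ is the shift-invariant probability measure on $\Omega$ with $\n([e_1\cdots e_n])\sim q_n^{-3}$. By Proposition \ref{prop-m}, the image of $\m$ has this property and is ergodic. Any other such measure is equivalent to it, and hence equal to it. So $\n$ is the image of $\m$.

Their geometric potential $\Psi_\lambda=(\psi_{\lambda,n})_n$ is given by $\psi_{\lambda,n}(e_1e_2\cdots):=\log|B_{ce_1\cdots e_n}(\lambda)|$. Here $c$ is the edge $3(1,1)_1$ if $e_1$ has type 2, and the edge $1(2,1)_1$ otherwise. The paths $ce_1\cdots e_n$ and $\xi|_n$ both end with $\tau_1e_2\cdots e_n$. So by Proposition \ref{prop-length}(2) and \eqref{rough},
\[
|\psi_{\lambda,n}(e_1e_2\cdots)+\ell_\lambda(\xi|_n)|\lesssim1+N(\xi|_1)+K_1 .
\]
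The right side is integrable and does not depend on $n$. Thus
\begin{equation}\label{young}
(\Psi_\lambda)_*(\n):=\lim_{n\to\infty}\frac1n\int\psi_{\lambda,n}\,d\n=-L(\lambda).
\end{equation}

\subsection{Proof of Theorem \ref{thm-dos}}\label{sec-final}\

Put $d(\lambda):=\gamma/L(\lambda)>0$. Part (2) is \eqref{young}, and part (3) follows from Proposition \ref{prop-L}.

Let $\hat\II$ be the set of $\alpha\in\II_2$ for which $m_\alpha$-a.e. path satisfies the last assertion of Proposition \ref{prop-L}. Since $h>0$, this set has full measure. Fix $\alpha\in\hat\II$ and $\lambda>4$. Write $\nu:=\NN_{\alpha,\lambda}$, $L:=L(\lambda)$ and $U_r:=[E-r,E+r]$, and let $B_n(E)$ be the band of order $n$ containing $E$. Then
\begin{equation}\label{lyap}
|B_n(E)|=e^{-nL+o(n)}\qquad\text{for $\nu$-a.e. }E .
\end{equation}

Fix $0<\delta<L$. Let $E$ satisfy \eqref{lyap}, and take $n:=\lceil|\log r|/(L-\delta)\rceil$. For small $r$ we have $B_n(E)\subset U_r$, so \eqref{entropy} gives
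\[
\limsup_{r\to0}\frac{\log\nu(U_r)}{\log r}\le\frac\gamma{L-\delta}.
\]

For the other bound, put
\[
F_m:=\{E\in\Sigma_{\alpha,\lambda}:\ |B_n(E)|>e^{-n(L+\delta)}\text{ for all }n\ge m\}.
\]
By \eqref{lyap}, $\nu(\bigcup_mF_m)=1$. Take $r$ small and $n:=\lfloor|\log2r|/(L+\delta)\rfloor$. The bands of order $n$ that meet $F_m$ are longer than $U_r$, so at most two of them meet $U_r$. Hence $\nu(F_m\cap U_r)\le e^{-n\gamma+o(n)}$. By the density theorem \cite[Corollary 2.14]{Mat}, $\nu(F_m\cap U_r)/\nu(U_r)\to1$ for $\nu$-a.e. $E\in F_m$. For these $E$,
\[
\liminf_{r\to0}\frac{\log\nu(U_r)}{\log r}\ge\frac\gamma{L+\delta}.
\]
Letting $\delta\to0$ along a sequence proves (1). Finally, $d(\lambda)\le\dim_H\Sigma_{\alpha,\lambda}=D(\lambda)<1$. \qed

\section{Proof of the length estimate}\label{sec-length}

This section uses nothing from Sections \ref{sec-spec} and \ref{sec-dos}.

\subsection{The angle equation}\

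Put $\mu:=\lambda/2>2$. For $\theta,\phi\in[0,\pi]$ define
\[
W(\theta,\phi):=\sqrt{\mu^2+\sin^2\theta\sin^2\phi},\qquad
s(\theta):=\frac{\sin\theta}{\sqrt{\mu^2+\sin^2\theta}},
\]
and $g(\theta,\phi):=\arcsin\big(s(\theta)\cos\phi\big)$. These functions are smooth in $(\theta,\phi,\lambda)$, and
\begin{equation}\label{g-trig}
\sin g=s\cos\phi,\qquad \sin\theta\cos g=sW .
\end{equation}
The partial derivatives of $g$ in $\theta$ and $\phi$ are
\[
g_1=\frac{\mu^2}{\mu^2+\sin^2\theta}\cdot\frac{\cos\theta\cos\phi}{W},\qquad g_2=-\frac{\sin\theta\sin\phi}{W}.
\]
Note that $W$ and $g_2$ are symmetric, and that
\begin{equation}\label{g-bound}
|g(\theta,\phi)|\le g(\theta,0)=\arctan\frac{\sin\theta}\mu<\frac12,\qquad |g_1|+|g_2|\le\frac1\mu<\frac12 .
\end{equation}

\begin{definition}
A {\it chart} on a compact interval $I$ is a pair $(\theta,\phi)$ of continuous maps $I\to[0,\pi]$ such that $\theta$ is onto, and in the interior of $I$ both are smooth, with $\theta'>0$ and $0\le\phi'\le\theta'$. A pair $(X,Y)$ of $SL_2(\R)$-valued polynomials {\it fits} the chart if, after changing the signs of $X$ and $Y$ as needed,
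\begin{equation}\label{fit}
\tr X=2\cos\theta,\quad \tr Y=2\cos\phi,\quad \tr YX=2\cos\theta\cos\phi-2W(\theta,\phi)\quad\text{on }I .
\end{equation}
\end{definition}

The last identity in \eqref{fit} is one branch of the usual Fricke--Vogt invariant. Conjugating $X$ and $Y$ by the same matrix does not affect \eqref{fit}.

\begin{lemma}[angle lemma]\label{lem-angle}
Let $(\theta,\phi)$ be a chart on $I$ and $(\varepsilon,p,l)$ a step. Let $J_l$ be the set of $E\in I$ at which
\begin{equation}\label{angle}
p\theta-\varepsilon g(\theta,\phi)+g(\theta,\hat\theta)=l\pi
\end{equation}
has a solution $\hat\theta\in[0,\pi]$.

(1) $J_1,\dots,J_{p-1}$ are disjoint compact intervals in the interior of $I$, ordered from left to right. On $J_l$ the solution is unique, and $(\hat\theta,\theta)$ is a chart.

(2) If $(X,Y)$ fits $(\theta,\phi)$, then $J_l$ is a band of $Y^\varepsilon X^p$, and $(Y^\varepsilon X^p,X)$ fits $(\hat\theta,\theta)$.
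\end{lemma}

\begin{proof}
(1) Put $F:=p\theta-\varepsilon g(\theta,\phi)$ and $F_\pm:=F\pm g(\theta,0)$. By \eqref{g-bound}, $F_\pm'\ge(p-1)\theta'>0$. So both $F_\pm$ increase from $0$ to $p\pi$, and $0<F_+-F_-<1$ in the interior of $I$. There $g(\theta,\cdot)$ decreases strictly from $g(\theta,0)$ to $-g(\theta,0)$. Hence $J_l=\{F_-\le l\pi\le F_+\}$, and these intervals are as stated.

On $J_l$ the solution is given by $\cos\hat\theta=\sin(l\pi-F)/s(\theta)$. It equals $0$ at the left endpoint and $\pi$ at the right endpoint, and in between it is smooth with values in $(0,\pi)$. Differentiating \eqref{angle} gives
\begin{equation}\label{deriv}
-g_2(\theta,\hat\theta)\,\hat\theta'=Q\,\theta',\qquad
Q:=p-\varepsilon g_1(\theta,\phi)-\varepsilon g_2(\theta,\phi)\frac{\phi'}{\theta'}+g_1(\theta,\hat\theta).
\end{equation}
By \eqref{g-bound}, $|Q-p|<1$ and $0<-g_2(\theta,\hat\theta)<1/2$. So $\hat\theta'>\theta'>0$.

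(2) Choose the signs so that \eqref{fit} holds, and put $t_k:=\frac12\tr Y^\varepsilon X^k$. Since $\tr YX+\tr Y^{-1}X=\tr X\tr Y$, we have
\[
t_0=\cos\phi,\qquad t_1=\cos\theta\cos\phi-\varepsilon W(\theta,\phi),\qquad t_{k+1}=2\cos\theta\;t_k-t_{k-1}.
\]
It follows that
\[
s(\theta)\,t_k=\sin\big(g(\theta,\phi)-\varepsilon k\theta\big),
\]
because both sides obey the same recursion and agree for $k=0,1$ by \eqref{g-trig}. On $J_l$, \eqref{angle} turns this into
\[
s(\theta)\,t_{p+k}=\varepsilon(-1)^l\sin\big(g(\theta,\hat\theta)-k\theta\big).
\]
By \eqref{g-trig} again, the cases $k=0,1$ read
\[
\varepsilon(-1)^lt_p=\cos\hat\theta,\qquad \varepsilon(-1)^lt_{p+1}=\cos\theta\cos\hat\theta-W(\theta,\hat\theta).
\]
So the new pair fits the new chart. Just outside $J_l$ we have $g(\theta,0)<|F-l\pi|<\pi/2$, and hence $|t_p|=|\sin F|/s(\theta)>1$. Thus $J_l$ is a band.
\end{proof}

\subsection{From steps to bands}\

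Define charts on the two bands of order $0$ by $\phi\equiv\pi$ and
\[
E=-2\cos\theta\ \text{ on }[-2,2],\qquad E=\lambda-2\cos\theta\ \text{ on }[\lambda-2,\lambda+2].
\]
Given any path $u$, apply Lemma \ref{lem-angle}(1) with the steps of $u$ in turn, starting from either chart. The two resulting intervals are translates of each other. {\it Define $\ell_\lambda(u)$ by writing their length as $4e^{-\ell_\lambda(u)}$.} The next lemma shows that this is the length of $B_u$.

\begin{lemma}\label{lem-bands}
Let $u\in\Omega_n^\alpha$, and start from the band of order $0$ and type $\tau_0$. Then the steps of $u$ produce a chart on $B_u$. According as $u$ ends at type $1$, $2$ or $3$, this chart is fitted by
\[
(M_{n-1}M_n,\,M_{n-1}),\qquad (M_n,\,M_nM_{n-1}^{-1})\qquad\text{or}\qquad(M_n,\,M_{n-1}).
\]
\end{lemma}

\begin{proof}
For $n=0$, both relevant pairs have $\tr Y=2$ and $\tr YX=\tr X-\lambda$, with $\tr X=-2\cos\theta$. So \eqref{fit} holds after changing both signs. Assume the lemma for $u$, and append one edge.

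Suppose $u$ ends at type 2 or 3. Then $Y^\varepsilon X^p$ equals $M_{n-1}M_n^{p-1}$ or $M_{n-1}M_n^p$ respectively. By \eqref{steps}, in both cases the new pair is $(M_{n+1},M_n)$ if the new type is $\tau'=3$. If $\tau'=1$ it is $(M_{n+1}M_n,M_n)$, which is conjugate to $(M_nM_{n+1},M_n)$. Since $B_u$ is a band of $M_n$, the intervals $J_1,\dots,J_{p-1}$ are children of $B_u$ of type $\tau'$. By Proposition \ref{prop-R} there are exactly $p-1$ such children, so $J_l$ is the $l$-th.

Suppose $u$ ends at type 1. The step $(-1,2,1)$ sends $(X,Y)=(M_{n-1}M_n^j,M_{n-1}M_n^{j-1})$ to $(M_nX,X)$. This is conjugate to $(XM_n,X)$, the same pair with $j+1$ in place of $j$. After $a_{n+1}-1$ steps we reach the pair $(M_{n+1},M_{n+1}M_n^{-1})$ and a band of $M_{n+1}$ inside $B_u$. On it $|\tr M_nM_{n+1}^{-1}|\le2$ by \eqref{fit}. So it has type 2, and it is the only child of $B_u$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-length}}\

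Let $u$ have $N$ steps. Let $(\theta_1,\theta_0)$ be the initial chart, and $(\theta_{j+1},\theta_j)$ the chart after step $j$. On the final interval,
\begin{equation}\label{system}
p_j\theta_j-\varepsilon_jg(\theta_j,\theta_{j-1})+g(\theta_j,\theta_{j+1})=l_j\pi\qquad(1\le j\le N).
\end{equation}
Let $Q_j$ be the quantity \eqref{deriv} for step $j$, so that $|Q_j-p_j|<1$. For $j\ge2$, \eqref{deriv} gives $\theta_{j-1}'/\theta_j'=-g_2(\theta_j,\theta_{j-1})/Q_{j-1}$, and hence
\begin{equation}\label{Q-rec}
Q_j=p_j-\varepsilon_jg_1(\theta_j,\theta_{j-1})+g_1(\theta_j,\theta_{j+1})+\varepsilon_j\frac{g_2(\theta_j,\theta_{j-1})^2}{Q_{j-1}} .
\end{equation}
Also by \eqref{deriv},
\begin{equation}\label{f}
f_j:=\log\frac{(\cos\theta_{j+1})'}{(\cos\theta_j)'}=\log\frac{W(\theta_j,\theta_{j+1})\,Q_j}{\sin^2\theta_j}.
\end{equation}
Now $(-2\cos\theta_1)'=1$, and $-2\cos\theta_{N+1}$ increases by $4$ across the final interval. By the mean value theorem,
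\begin{equation}\label{mvt}
\ell_\lambda(u)=\sum_{j=1}^Nf_j(E)\quad\text{for some interior point $E$ of the final interval.}
\end{equation}

By \eqref{system} and \eqref{g-bound}, $|p_j\theta_j-l_j\pi|<1$. So $\theta_j$ is at distance more than $(\pi-1)/p_j$ from both $0$ and $\pi$, and
\begin{equation}\label{sin}
\sin\theta_j\ge1/p_j .
\end{equation}
Since $\mu\le W\le\frac43\mu$ and $p_j-1\le Q_j\le\frac32p_j$, we get $\mu(p_j-1)\le e^{f_j}\le\lambda p_j^3$. This proves (1).

\smallskip
\noindent{\bf Claim.} {\it Suppose that two sequences of steps contain a common block of $m$ consecutive steps, renumbered $1,\dots,m$ in both. Take couplings $\lambda,\tilde\lambda\in[\lambda_0,\lambda_1]\subset(4,\infty)$ for the two sequences, and put $\Delta:=|\lambda-\tilde\lambda|$. Evaluate $f_j$ and $\tilde f_j$ at any interior points $E$ and $\tilde E$ of the respective final intervals. Then
\[
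\sum_{j=1}^m|f_j-\tilde f_j|\lesssim1+m\Delta,
\]
with a constant depending only on $\lambda_0$ and $\lambda_1$.}

\smallskip
\noindent$\lhd$ The functions $g$, $g_1$, $g_2^2$ and $\log W$ are Lipschitz on $[0,\pi]^2\times[\lambda_0,\lambda_1]$. Put $\delta_j:=|\theta_j-\tilde\theta_j|\le\pi$ for $0\le j\le m+1$. Subtracting the two copies of \eqref{system} and using \eqref{g-bound}, we get
\[
p_j\delta_j\le\frac2{\lambda_0}(\delta_{j-1}+2\delta_j+\delta_{j+1})+C\Delta\qquad(1\le j\le m).
\]
Sum over $j$. Since $p_j\ge2$, the sum $S:=\sum_{j=1}^mp_j\delta_j$ satisfies $S\le(4/\lambda_0)S+\pi+Cm\Delta$. As $\lambda_0>4$, it follows that $S\lesssim1+m\Delta$.

Next put $\eta_j:=|Q_j-\tilde Q_j|\le2$. Since $g_2^2\le1/4$ and $Q_{j-1},\tilde Q_{j-1}\ge1$, \eqref{Q-rec} gives
\[
\eta_j\le\tfrac14\eta_{j-1}+C(\delta_{j-1}+\delta_j+\delta_{j+1}+\Delta)\qquad(2\le j\le m).
\]
Summing again, $\sum_{j=1}^m\eta_j\lesssim1+m\Delta$. Finally, by \eqref{f} and \eqref{sin},
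\[
|f_j-\tilde f_j|\le\eta_j+2p_j\delta_j+C(\delta_j+\delta_{j+1}+\Delta),
\]
and the claim follows.\hfill$\rhd$
\smallskip

For (2), apply the claim with $\Delta=0$ twice: to the steps of $u$ inside $u$ and $uu'$, and to the steps of $u'$ inside $u'$ and $uu'$. For (3), apply it to all the steps of $u$ at the two couplings. In each case take the points given by \eqref{mvt}. This proves Proposition \ref{prop-length}, and completes the proofs of Theorems \ref{thm-spec} and \ref{thm-dos}. \qed

\end{document}
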